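\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,mathtools,hyperref}

\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Sk}{\operatorname{Sk}}
\newcommand{\MA}{\operatorname{MA}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\an}{\mathrm{an}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title[Tropical limits of Calabi--Yau degenerations]{Deformation invariance of the tropical limits of Calabi--Yau degenerations}
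\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J32, 14E30, 14G22}

\begin{abstract}
The collapsed limit of a degeneration of polarized Calabi--Yau manifolds is expected to depend only on the tropical direction in which the degeneration leaves the moduli space. We prove the non-archimedean form of this expectation in every dimension: it holds for the essential skeleton, the tropical theta functions and the Calabi--Yau potential.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

All varieties below are complex and quasi-projective.

\begin{definition}[Degeneration]
A polarized Calabi--Yau family is a smooth projective morphism whose fibers are connected and have trivial canonical bundle, together with a relatively ample line bundle. A degeneration $(X,L)$ is such a family over $C\setminus\{o\}$, where $(C,o)$ is a smooth pointed curve.
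\end{definition}

A degeneration has an essential skeleton $\Sk(X)$. This is a compact integral piecewise affine space, and it carries a probability measure $\mu_X$. For each $k\geq1$, a valuatively independent basis of sections of $kL$ gives the tropical theta functions of level $k$ on $\Sk(X)$. For each probability measure $\nu$ on $\Sk(X)$, the non-archimedean Monge--Amp\`ere equation has a solution $\varphi_\nu$, and $\varphi_{\mu_X}$ is the Calabi--Yau potential. These functions are measured against a reference model of $L$. Section \ref{sec:pre} recalls the definitions.

\begin{definition}[Tropical equivalence]\label{def:equiv}
Two degenerations $(X,L)$ and $(X',L')$ are tropically equivalent if there are an integral piecewise affine isomorphism $\Phi:\Sk(X)\to\Sk(X')$ and a continuous function $g$ on $\Sk(X)$ such that:
\begin{enumerate}
\item $\Phi_*\mu_X=\mu_{X'}$;
\item if $(\theta_i)$ and $(\theta_i')$ are valuatively independent bases of sections of $kL$ and $kL'$, then, after reordering, each function $v\mapsto v(\theta_i)-\Phi(v)(\theta'_i)-kg(v)$ is a constant integer;
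\item for every probability measure $\nu$ on $\Sk(X)$, the function $\varphi_\nu-\varphi'_{\Phi_*\nu}\circ\Phi+g$ is constant on $\Sk(X)$.
\end{enumerate}
\end{definition}

The function $g$ absorbs the choice of reference models, so this is an equivalence relation that does not depend on them.

Following Kontsevich and Soibelman \cite{KS06}, one expects the Ricci-flat metrics of a maximal degeneration to collapse to $\Sk(X)$. In Li's approach to the metric SYZ conjecture \cite{Li23,Li26}, the limit metric is the Hessian of $\varphi_{\mu_X}$. Odaka and Oshima \cite{OO21} proposed that collapsed limits are parametrized by the boundary of a Morgan--Shalen type compactification of the moduli space. Such a boundary remembers only orders of contact. We formulate the non-archimedean form of their expectation as follows.

\begin{question}\label{q:main}
Let $B=\sum B_i$ be an snc divisor on a smooth variety $S$, and fix a polarized Calabi--Yau family over $S\setminus B$. An arc is a morphism $\gamma$ from a smooth pointed curve $(C,o)$ to $S$ with $\gamma^{-1}(B)=\{o\}$. Its type consists of the smallest stratum of $B$ containing $\gamma(o)$ and the numbers $\ord_o\gamma^*B_i$. Does the type of $\gamma$ determine the pulled back degeneration up to tropical equivalence?
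\end{question}

Earlier results in this direction rely on explicit descriptions. Limits of abelian varieties and K3 surfaces are studied through period domains in \cite{Oda19,OO21}. For a type III Kulikov degeneration, the monodromy determines the number of triple points \cite{FS86}. For certain families of hypersurfaces, the potential solves a tropical equation that does not involve the defining polynomial \cite{HJMM24}. Our main theorem answers Question \ref{q:main} in general.

\begin{theorem}\label{thm:main}
In the situation of Question \ref{q:main}, arcs of the same type give tropically equivalent degenerations.
\end{theorem}

The degenerations need not be maximal, and nothing is assumed about models of the family over $B$. It is essential that the family be smooth over all of $S\setminus B$; see Example \ref{eg:jump}.

\begin{corollary}\label{cor:family}
Let $R$ be a smooth connected variety and $(C,o)$ a smooth pointed curve. For any polarized Calabi--Yau family over $R\times(C\setminus\{o\})$, the degenerations over the curves $\{r\}\times C$ are all tropically equivalent.
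\end{corollary}

\begin{corollary}\label{cor:finite}
In the situation of Question \ref{q:main}, the arcs with $\ord_o\gamma^*B$ at most a given number give only finitely many tropical equivalence classes.
\end{corollary}

Here is an outline of the proof. We reduce to a family over a surface $T$ that degenerates along a smooth curve $D$, and take a dlt minimal model over $T$. Every top-dimensional simplex of the skeleton at a general point of $D$ survives at every special point. By a theorem of Boucksom and Jonsson \cite{BJ17}, the total mass of these simplices is the leading coefficient of a period integral. This coefficient is continuous along $D$, which leaves no mass for a new simplex. It follows that no flip can create a divisor in a special degeneration. Sections with prescribed vanishing on the skeleton therefore lift to the whole family. This gives the statements on theta functions and potentials.

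One could instead take a simultaneous log resolution and apply the invariance of log plurigenera of \cite{HMX13}, as Blum, Liu and Xu do for lc places of complements \cite{BLX22}. A simultaneous resolution is only guaranteed over a dense open subset of $D$. The content of Theorem \ref{thm:main} is that the remaining points are not exceptions.

Section \ref{sec:pre} collects the results that we quote. Section \ref{sec:proof} contains the proofs. Section \ref{sec:further} gives an example and explains which part of the metric problem remains open.

\section{Preliminaries}\label{sec:pre}

\subsection{Notation and conventions}
We follow \cite{KM98,Kol13} for singularities of pairs. The strata of a dlt pair $(Y,\Delta)$ with $\Delta$ reduced are the irreducible components of intersections of components of $\Delta$. They are normal, and they are exactly the lc centers. The fibers of our families have dimension $n$. For a rational $m$-canonical form $\eta$, we write $|\eta|^{2/m}$ for the associated measure.

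\subsection{Essential skeleta}\label{sub:sk}
Let $(X,L)$ be a degeneration over $(C,o)$, let $t$ be a uniformizer at $o$, and put $K=\Cc((t))$. Let $X^{\an}$ be the Berkovich space of $X_K$, with valuations normalized by $v(t)=1$.

A model is a normal variety $Y$ with a projective morphism $f:Y\to C$ extending $X$. Write $f^*o=\sum b_EE$ and $\Delta=\sum E$. Suppose that $(Y,\Delta)$ is snc at the generic point of a component $P$ of $E_0\cap\dots\cap E_r$. The monomial valuations there form a simplex
\[
\sigma_P=\Big\{w\in\Rr_{\geq0}^{r+1}\ \Big|\ \sum b_{E_i}w_i=1\Big\}\subset X^{\an}.
\]
Its integral affine structure is given by the coordinates $w_i$.

After shrinking $C$, choose a nowhere vanishing relative $n$-form $\Omega$ on $X$. On an snc model, regard $\Omega$ as a rational section of $K_Y+\Delta-f^*(K_C+o)$. Let $\sum a_EE$ be its divisor and put $\kappa=\min a_E/b_E$. The essential skeleton $\Sk(X)$ is the union of the $\sigma_P$ all of whose vertices attain this minimum. It is independent of the choices \cite{KS06,MN15}.

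If $(Y,\Delta)$ is lc and $K_Y+\Delta\sim_\Qq0/C$, then the rational points of $\Sk(X)$ are the normalized lc places of $(Y,\Delta)$. If this pair is also dlt, then $\Sk(X)$ is its dual complex. The space $\Sk(X)$ has pure dimension. For these facts see \cite{NX16}.

\begin{theorem}[{\cite[Theorem A]{BJ17}}]\label{thm:BJ}
Let $Y$ be an snc model and $d=\dim\Sk(X)$. Then
\begin{equation}\label{eq:BJ}
\lim_{t\to0}\frac{\int_{X_t}|\Omega|^2}{|t|^{2\kappa}(\log|t|^{-1})^d}=\sum_P w_P\int_P|\Res_P(t^{-\kappa}\Omega)|^2 .
\end{equation}
The sum is over the $d$-dimensional simplices $\sigma_P\subset\Sk(X)$. Each integral is finite and positive, and $w_P>0$ depends only on $n$ and the multiplicities of the components through $P$.

The normalized measures $|\Omega|^2$ converge to a probability measure $\mu_X$ on $\Sk(X)$. It is uniform on each of these simplices, with mass proportional to the corresponding term of \eqref{eq:BJ}.
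\end{theorem}

If $\kappa$ is not an integer, the residue is taken after passing to a tensor power of $\Omega$.

On a dlt model with $K_Y+\Delta\sim_\Qq0/C$, the integrals in \eqref{eq:BJ} are all equal. Indeed, any two minimal strata are joined by a chain of $\Pp^1$-links, and a link identifies the two residues up to sign \cite[Theorem 4.40 and \S4.5]{Kol13}. Thus $\mu_X$ is determined by the dual complex and the multiplicities $b_E$.

\subsection{Tropical theta functions}
Fix a $\Qq$-line bundle $\Ll$ extending $L$ on some model; this is the reference model. For $\theta\in H^0(X_K,kL)$ and $v\in X^{\an}$, we compute $v(\theta)$ in a local trivialization of a multiple of $\Ll$. If $\theta\neq0$ and $\sigma_P$ is a simplex of that model, then $v\mapsto v(\theta)$ is the minimum of finitely many rational affine functions on $\sigma_P$. In particular it is concave.

A $K$-basis $(\theta_i)$ of $H^0(X_K,kL)$ is valuatively independent if
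\[
v\Big(\sum c_i\theta_i\Big)=\min_i\big(\ord c_i+v(\theta_i)\big)\qquad\text{for all }c_i\in K,\ v\in\Sk(X).
\]
Such bases were constructed by Blum and Liu \cite{BL26}. The functions $v\mapsto v(\theta_i)$ are the tropical theta functions. We recall their uniqueness \cite{BL26,Li26}.

\begin{lemma}\label{le:unique}
Two valuatively independent bases have the same tropical theta functions, up to order and the addition of integers.
\end{lemma}

\begin{proof}
Write $\theta'_i=\sum_jc_{ij}\theta_j$, and choose a permutation $\pi$ with $\sum_i\ord c_{i\pi(i)}\leq\ord\det(c_{ij})$. Then
\[
v(\theta'_i)\leq\ord c_{i\pi(i)}+v(\theta_{\pi(i)})
\]
on $\Sk(X)$. Summing gives $\sum v(\theta'_i)\leq\ord\det(c_{ij})+\sum v(\theta_i)$. The inverse matrix gives the opposite inequality, so all these inequalities are equalities.
\end{proof}

\subsection{The non-archimedean Monge--Amp\`ere equation}\label{sub:MA}
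Finitely many sections $\theta_j$ of $kL$ without common zeros on $X_K$ define the Fubini--Study function $v\mapsto\max_j(-v(\theta_j)/k)$ on $X^{\an}$. A potential is a uniform limit of such functions. Equivalently, it is a continuous semipositive metric on $L$.

A potential $\varphi$ has a Monge--Amp\`ere probability measure $\MA(\varphi)$, which is weakly continuous under uniform convergence. If the $\theta_j$ generate a line bundle $kM$ on a model with special fiber $\sum b_EE$, their Fubini--Study function satisfies
\begin{equation}\label{eq:MA}
\MA(\varphi)=\frac1{(L^n)}\sum_E b_E\,(M^n\cdot E)\,\delta_{\ord_E/b_E}.
\end{equation}

\begin{theorem}[\cite{BFJ15}]\label{thm:BFJ}
For every probability measure $\nu$ on $\Sk(X)$ there is a potential $\varphi_\nu$ with $\MA(\varphi_\nu)=\nu$, unique up to an additive constant. If a potential $\psi\geq\varphi_\nu$ agrees with $\varphi_\nu$ on the support of $\nu$, then $\psi=\varphi_\nu$.
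\end{theorem}

The last assertion is a case of the domination principle. The solutions are the maximizers of $\mathrm E(\varphi)-\int\varphi\,d\nu$, and the energy $\mathrm E$ is non-decreasing, so $\psi$ is also a solution.

\section{Proof of Theorem \ref{thm:main} and its corollaries}\label{sec:proof}

Most of the argument takes place in the following setting.

\medskip
\noindent $(*)$\quad $T$ is a smooth affine surface, $D=\dv(t)$ is a smooth irreducible curve on it, $(X,L)$ is a polarized Calabi--Yau family over $T\setminus D$, and $\Omega$ is a nowhere vanishing relative $n$-form on $X$.
\medskip

A \emph{transversal} is a smooth locally closed curve $C\subset T$ that meets $D$ transversally at a single point $o$. It gives a degeneration $X_C$. When working with one transversal, we shrink $T$ around $o$ so that $C=\dv(s)$. For small $\lambda$ we put $C_\lambda=\{s=\lambda\}$, marked at its point of intersection with $D$ near $o$. All structure morphisms to $T$ are called $f$.

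Choose a smooth variety $W$, projective over $T$ and equal to $X$ over $T\setminus D$, such that $f^*D=\sum b_EE$ has snc support $\Delta_W$. Let $\sum a_EE$ be the divisor of $\Omega$ as a rational section of $K_W+\Delta_W-f^*(K_T+D)$. Let $\kappa$ be the minimum of $a_E/b_E$ over the components that dominate $D$. Let $d+1$ be the largest number of components attaining this minimum whose intersection dominates $D$. For general $\lambda$, the numbers $\kappa$ and $d$ are those of Theorem \ref{thm:BJ} for $X_{C_\lambda}$.

A \emph{minimal model} is a normal $\Qq$-factorial variety $Y$, projective over $T$ and equal to $X$ over $T\setminus D$, such that $\Omega$ has divisor $\kappa f^*D$ as a rational section of
\[
K_Y+\Delta-f^*(K_T+D),\qquad \Delta=(f^*D)_{\mathrm{red}}.
\]
We call $Y$ dlt if $(Y,\Delta)$ is dlt. We call it \emph{split} if, in addition, all its strata have connected fibers over $D$. We write $Y_C=f^*C$, and $P_o$ for the fiber over $o$ of a subvariety $P\subset\Delta$.

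The theorem follows from two propositions. We state them now and prove them after the theorem.

\begin{proposition}\label{prop:key}
Assume $(*)$.
\begin{enumerate}
\item Every point of $D$ has an \'etale neighborhood that satisfies $(*)$ and carries a split minimal model.
\item Let $Y$ be a split minimal model and $C$ any transversal. Then $Y_C$ is normal, $(Y_C,\Delta|_{Y_C})$ is dlt, and $K_{Y_C}+\Delta|_{Y_C}\sim_\Qq0/C$. The map $P\mapsto P_o$ is a bijection from the strata of $(Y,\Delta)$ to those of $(Y_C,\Delta|_{Y_C})$. The pair $(Y,\Delta+Y_C)$ is snc at the generic point of each $P_o$.
\end{enumerate}
\end{proposition}

Fix a split minimal model $Y$. Let $\Sigma$ be its dual complex, viewed as a set of monomial valuations $v$ with $v(t)=1$. By (2), keeping the weights of $v$ gives an isomorphism
\[
\Sigma\to\Sk(X_C),\qquad v\mapsto v_C ,
\]
which respects simplices and multiplicities. Extend $L$ to a Weil divisor $\Ll$ on $Y$, and use $\Ll|_{Y_C}$ as the reference model for $X_C$. At the generic point of $P_o$, the valuation ideals of $v\in\sigma_P$ are generated by monomials in the equations of $\Delta$. Hence
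\begin{equation}\label{eq:semi}
v_C(\Theta|_{X_C})\geq v(\Theta)\qquad\text{for }\Theta\in H^0(X,kL).
\end{equation}

Let $A\subset\Sigma$ be a finite set of rational points containing the vertices, and let $a:A\to\Qq$. Put
\[
F(k,a)=\{\Theta\in H^0(X,kL)\mid v(\Theta)\geq a(v)\text{ for all }v\in A\}.
\]
This $\Oo(T)$-module is finitely generated, since it lies in $H^0(Y,k\Ll+N\Delta)$ for large $N$. Let $F_C(k,a)$ be the $\Oo_{C,o}$-module of sections $\theta$ of $kL$ on the generic fiber of $X_C$ such that $v_C(\theta)\geq a(v)$ for all $v\in A$.

\begin{proposition}\label{prop:lift}
With this notation, the following hold.
\begin{enumerate}
\item For every transversal $C$, restriction gives an isomorphism
\[
F(k,a)\otimes_{\Oo(T)}\Oo_{C,o}\simeq F_C(k,a).
\]
\item One can enlarge $A$ so that, for every $a:A\to\Qq$, there is a measure $\nu_a$ on $A$ with the following property. For every transversal $C$ and all sufficiently divisible $k$, generators of $F_C(k,ka)$ define a Fubini--Study function $\psi_{a,C}$. It is independent of $k$, and $\MA(\psi_{a,C})=\nu_a$.
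\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\gamma$ and $\gamma'$ be arcs of the same type.

\medskip
\noindent Step 1. Reduction to transversals on a surface.

Let $B_1,\dots,B_r$ be the components containing the given stratum, and let $m_1,\dots,m_r$ be the orders of contact. Shrink $S$ around the two marked points so that $B=B_1+\dots+B_r$, each $B_i=\dv(x_i)$, and $\bigcap B_i$ is irreducible. The variety
\[
T=\{(p,t,u)\in S\times\mathbb A^1\times\mathbb G_m^r\mid x_i(p)=u_it^{m_i}\text{ for all }i\}
\]
is smooth, and so is the irreducible divisor $D=\{t=0\}$. The family pulls back to $T\setminus D$. A choice of uniformizers lifts $\gamma$ and $\gamma'$, near their marked points, to arcs transverse to $D$.

Replace $T$ by $T\times\Pp^3$, and embed the two curves in $\Pp^3$ with disjoint closures. The arcs then become disjoint embedded smooth curves. Cut $T$ by a general hypersurface of large degree containing both. As long as $\dim T\geq3$, Bertini's theorem shows that this hypersurface is smooth along $D$ and meets $D$ in a smooth irreducible variety. At the two marked points the intersection is transverse because the curves are transverse to $D$. Repeating this and discarding singular points, we may assume that $T$ is a surface and that both arcs are transversals.

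The line bundle $f_*\omega_{X/(T\setminus D)}$ extends to $T$, so $(*)$ holds Zariski locally along $D$. An \'etale base change does not alter the completion of a transversal, and any two nonempty open subsets of $D$ meet. By Proposition \ref{prop:key}(1) and transitivity, it suffices to compare two transversals $C,C'$ under $(*)$, in the presence of a split minimal model $Y$.

\medskip
\noindent Step 2. The skeleta and their measures.

Put $\Phi(v_C)=v_{C'}$ and $g=0$. By Proposition \ref{prop:key}(2), $\Phi$ is an isomorphism of dual complexes that preserves multiplicities. It is therefore integral piecewise affine, and it preserves the measures by \S\ref{sub:sk}. From now on we identify all skeleta with $\Sigma$.

\medskip
\noindent Step 3. The tropical theta functions.

Let $(\theta_i)$ be a valuatively independent basis for $X_C$, and put $h_i(v)=v_C(\theta_i)$. We show that every transversal through a point of some Zariski neighborhood of $o$ has a valuatively independent basis with the same functions $h_i$.

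A change of basis that is $t$-adically close to the identity preserves independence and the $h_i$. So we may assume that the $\theta_i$ are defined over $\Cc(C)$. Choose a rational subdivision of $\Sigma$ on whose simplices all $h_i$ are affine, and let $A$ be its set of vertices. Multiply the $\theta_i$ by powers of $t$ so that $0\leq\min_Ah_i<1$. They then form a basis of $F_C(k,0)$.

By Proposition \ref{prop:lift}(1), after shrinking $T$ around $o$, each $\theta_i$ lifts to a section $\Theta_i$ with $v(\Theta_i)\geq h_i(v)$ for $v\in A$. By concavity this inequality holds on all of $\Sigma$. By Nakayama's lemma the $\Theta_i$ generate $F(k,0)$ near $o$. After shrinking again, they form a basis of $f_*\Oo_X(kL)$ on $T\setminus D$.

We claim that, for rational $v\in\Sigma$ and $g_i\in\Cc(T)$,
\begin{equation}\label{eq:indep}
v\Big(\sum g_i\Theta_i\Big)=\min_i\big(\ord_Dg_i+h_i(v)\big).
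\end{equation}
Call the right side $\beta$. The left side is at least $\beta$. To prove equality, we may drop the terms that do not attain the minimum. Write the remaining coefficients as $g_i=t^{e_i}u_i$ with $\ord_Du_i=0$. Since $v(s)=0$, we may multiply by a power of $s$ and assume that the $u_i|_D$ are regular at $o$ and do not all vanish there. Replace each $u_i$ by an element of $\Oo_{T,o}$ with the same restriction to $D$. This changes the sum only by terms of value greater than $\beta$. Now the restriction of the sum to $X_C$ has value exactly $\beta$, by the independence of the $\theta_i$. So \eqref{eq:indep} follows from \eqref{eq:semi}.

Let $C''$ be a transversal through a point $o''$ of our neighborhood, and put $\theta''_i=\Theta_i|_{X_{C''}}$. Take a nonzero section $\theta=\sum c_i\theta''_i$ with $c_i\in\Cc(C'')$, and a rational point $v$. By Proposition \ref{prop:lift}(1), $\theta$ lifts to a section $\sum g_i\Theta_i$ with $g_i\in\Oo_{T,o''}[1/t]$, whose value at $v$ is at least $v_{C''}(\theta)$. By \eqref{eq:indep},
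\[
v_{C''}(\theta)\leq\min_i\big(\ord_Dg_i+h_i(v)\big)\leq\min_i\big(\ord c_i+h_i(v)\big).
\]
The opposite inequality follows from \eqref{eq:semi}. By continuity, equality holds for all $v\in\Sigma$ and all $c_i\in K$. Thus $(\theta''_i)$ is valuatively independent, with functions $h_i$.

Apply this to bases for both $C$ and $C'$, and choose $o''$ in both neighborhoods. Lemma \ref{le:unique} for $C''$ gives condition (2) of Definition \ref{def:equiv}.

\medskip
\noindent Step 4. Envelopes.

Take $A$, $a$ and $k$ as in Proposition \ref{prop:lift}(2). Then $\psi_{a,C}\leq-a$ on $A$. Moreover,
\begin{equation}\label{eq:env}
\text{every potential $\varphi$ with $\varphi\leq-a$ on $A$ satisfies $\varphi\leq\psi_{a,C}$ on $X_C^{\an}$.}
\end{equation}
For a Fubini--Study function $\varphi$, suitable powers of its defining sections lie in the completion of some $F_C(k,ka)$, which proves \eqref{eq:env}. The general case follows by uniform approximation.

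We show that $\psi_{a,C}|_\Sigma$ does not depend on $C$. Let $v$ be rational, put $F=F(k,ka)\otimes\Oo_{T,o}$, and let $\beta=-k\psi_{a,C}(v_C)$. This is the minimum of $v_C$ on $F_C(k,ka)$. Proposition \ref{prop:lift}(1), applied to $A\cup\{v\}$, shows that $F'=\{\Theta\in F\mid v(\Theta)\geq\beta\}$ surjects onto $F/sF$. Hence $F'=F$ by Nakayama's lemma. Together with \eqref{eq:semi}, this says that $\beta$ is the minimum of $v$ on $F(k,ka)$, which does not involve $C$. By continuity the claim holds for all $v$. We write $\psi_a$ for the common restriction to $\Sigma$.

Let $(A',a')$ be a second pair as in Proposition \ref{prop:lift}(2), and put $\delta=\sup_\Sigma|\psi_a-\psi_{a'}|$. Then $\psi_{a',C}-\delta\leq-a$ on $A$. By \eqref{eq:env} and symmetry,
\begin{equation}\label{eq:sup}
\sup_{X_C^{\an}}|\psi_{a,C}-\psi_{a',C}|\leq\sup_\Sigma|\psi_a-\psi_{a'}|.
\end{equation}

\medskip
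\noindent Step 5. The Monge--Amp\`ere equation.

Let $\varphi$ solve $\MA(\varphi)=\nu$ on $X_C^{\an}$. For each $j\geq1$, choose a rational subdivision of $\Sigma$ such that $\varphi$ varies by at most $1/j$ on each simplex. Enlarge its set of vertices to a set $A_j$ as in Proposition \ref{prop:lift}(2). Choose $a_j:A_j\to\Qq$ with $\varphi\leq-a_j\leq\varphi+1/j$ on $A_j$.

By \eqref{eq:env} we have $\varphi\leq\psi_{a_j,C}$. Since $\psi_{a_j}$ is convex on each simplex of $\Sigma$, we also have $\psi_{a_j}\leq\varphi+2/j$ on $\Sigma$. Thus $\psi_{a_j}\to\varphi$ uniformly on $\Sigma$.

By \eqref{eq:sup}, the sequences $\psi_{a_j,C}$ and $\psi_{a_j,C'}$ converge uniformly to potentials $\psi$ and $\psi'$. Both restrict to $\varphi|_\Sigma$. Since $\psi\geq\varphi$, Theorem \ref{thm:BFJ} gives $\psi=\varphi$. Therefore
\[
\MA(\psi')=\lim_j\nu_{a_j}=\MA(\psi)=\nu .
\]
So $\psi'$ is the solution for $C'$, and condition (3) of Definition \ref{def:equiv} holds.
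\end{proof}

We now turn to Proposition \ref{prop:key}. In the next five lemmas we assume $(*)$, and $C=\dv(s)$ is an arbitrary transversal. The first lemma is where we use that $X$ is smooth over all of $T\setminus D$.

\begin{lemma}\label{le:mass}
Let $V(s,t)$ be the integral of $|\Omega|^2$ over the fiber at $(s,t)$. There is a continuous function $c$ near $0$ such that, uniformly for small $s$,
\[
V(s,t)=|t|^{2\kappa}(\log|t|^{-1})^d\,\big(c(s)+o(1)\big)\qquad\text{as }t\to0 .
\]
\end{lemma}

\begin{proof}
On a small bidisc, $R^nf_*\Cc$ is a local system away from $t=0$. Substitute $t=\tau^m$ to make its monodromy unipotent. By the regularity of the Gauss--Manin connection \cite{Del70}, we can write
\[
[\Omega]=\tau^{-l}\exp\Big(\frac{\log\tau}{2\pi i}N\Big)\,\omega(s,\tau).
\]
Here $l$ is an integer and $\omega$ is holomorphic on the whole bidisc. The operator $N$ is a real nilpotent infinitesimal isometry of the intersection form. Pairing this class with its conjugate gives a finite sum
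\[
V=|\tau|^{-2l}\sum_j(\log|t|^{-1})^j\,q_j(s,\tau)
\]
with each $q_j$ real analytic. Let $q_{j,p}$ be the part of $q_j$ that is homogeneous of degree $p$ in $(\tau,\bar\tau)$. Its coefficients are continuous in $s$.

For all but finitely many $s$, Theorem \ref{thm:BJ} gives the required asymptotic formula with some $c(s)>0$. Put $e=2l+2m\kappa$. Comparing the two expressions along rays in the $\tau$-plane, we find for these $s$ that
\[
q_{j,p}=0\ \ (p<e),\qquad q_{j,e}=0\ \ (j>d),\qquad q_{d,e}=c(s)|\tau|^e .
\]
By continuity of the coefficients, these identities hold for all $s$, with $c$ continuous. The terms of $q_j$ of degree greater than $e$ are uniformly $O(|\tau|^{e+1})$, and the lemma follows.
\end{proof}

The next lemma uses two known methods. Singularities are read off from fiber integrals, as in \cite{Kim19}, and superfluous components are contracted by an MMP, as in \cite{KNX18}.

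\begin{lemma}\label{le:model}
A dlt minimal model exists. For every minimal model $Y$, the pair $(Y,\Delta+Y_C)$ is lc. In particular, every lc center of $(Y,\Delta)$ dominates $D$.
\end{lemma}

\begin{proof}
On $W$ put $G=\sum(a_E-\kappa b_E)E$. Near the fiber over $o$, the multivalued form $t^{-\kappa}\,\Omega\wedge\frac{dt}t\wedge\frac{ds}s$ has divisor $-(\Delta_W-G+f^*C)$. By Lemma \ref{le:mass} and Fubini's theorem, its product with $|st|^\epsilon$ is square integrable there for every $\epsilon>0$. So
\[
\big(W,\ \Delta_W-G+f^*C-\epsilon f^*(C+D)\big)
\]
is sub-klt near that fiber. Letting $\epsilon\to0$, we see that $(W,\Delta_W-G+f^*C)$ is sub-lc there.

This applies at every point of $D$. Hence $G\geq0$, and $G$ contains every component of $\Delta_W$ that maps to a point. By the choice of $\kappa$, some component dominating $D$ does not occur in $G$. So $G$ is very exceptional over $T$, and $K_W+\Delta_W\sim_\Qq G/T$.

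In this situation, \cite[Theorem 1.8]{Bir12} says that a $(K_W+\Delta_W)$-MMP over $T$ with scaling terminates with a model on which $G=0$. Its steps are isomorphisms over $T\setminus D$, so the output is a dlt minimal model.

Finally, for any minimal model, $(Y,\Delta+Y_C)$ is crepant birational to $(W,\Delta_W-G+f^*C)$. It is therefore lc, and no lc center of $(Y,\Delta)$ can lie in $Y_C$.
\end{proof}

\begin{lemma}\label{le:snc}
Let $Y$ be a minimal model.
\begin{enumerate}
\item Let $P$ be an lc center of $(Y,\Delta)$ at whose generic point this pair is snc. Then $(Y,\Delta+Y_C)$ is snc at each generic point of $P_o$. The only components of $\Delta$ through such a point are those containing $P$.
\item $Y_C$ is a normal model of $X_C$, with reduced special fiber $\Delta_C=\Delta|_{Y_C}$. The pair $(Y_C,\Delta_C)$ is lc, and $\Omega|_{X_C}$ has divisor $\kappa f^*o$ as a rational section of $K_{Y_C}+\Delta_C-f^*(K_C+o)$.
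\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $r$ be the codimension of $P$. A component of $P_o$ has codimension $r+1$. It lies on $r+1$ $\Qq$-Cartier components of the reduced lc boundary $\Delta+Y_C$. By \cite[Proposition 34]{dFKX17}, at a general point of that component the pair is analytically the product of a smooth germ with
\[
\big(\Cc^{r+1},\ \{y_0\cdots y_r=0\}\big)/\Gamma .
\]
Here $\Gamma$ is a finite diagonal group without pseudo-reflections. Say that $Y_C$ corresponds to $y_0=0$. Since $Y_C$ is Cartier, $\Gamma$ fixes $y_0$. It therefore fixes the $y_0$-axis pointwise, and this axis corresponds to $P$. As $Y$ is smooth at a general point of $P$, the group $\Gamma$ is trivial.

(2) The divisor $Y_C$ contains no component of $\Delta$, so it is the closure of $X_C$. For small $\epsilon>0$, the pair $(Y,\Delta-\epsilon f^*D+Y_C)$ is plt. Indeed, it is snc over $T\setminus D$, and every divisor centered over $D$ has positive log discrepancy. Hence $Y_C$ is normal \cite[Proposition 5.51]{KM98}. The rest follows from adjunction and from (1) for the components of $\Delta$.
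\end{proof}

\begin{lemma}\label{le:cont}
Let $Z$ be a normal variety, projective and surjective over $D$. Let $B_Z\geq0$ be a $\Qq$-divisor, and let $\eta$ generate $\Oo_Z(m(K_Z+B_Z))$. Assume that the divisor $Z_o=\dv(s)$ is reduced and has no component in common with $B_Z$. Put
\[
I(\lambda)=\int_{\{s=\lambda\}}|\eta/ds^m|^{2/m},
\]
where the fiber is taken over the point near $o$. If $I(0)$ is finite, then $I(\lambda)\to I(0)$ as $\lambda\to0$.
\end{lemma}

\begin{proof}
Finiteness of $I(0)$ means that the normalization of $Z_o$, with its different, is klt. By inversion of adjunction \cite[Theorem 4.9]{Kol13}, $(Z,B_Z+Z_o)$ is plt near $Z_o$.

Pass to a log resolution and use a partition of unity. In local coordinates we have $s=\prod y_i^{e_i}$, and $|\eta/s^m|^{2/m}$ has density $\prod|y_i|^{2\alpha_i-2}$ up to a continuous factor. Here $\alpha_i\geq0$ is the log discrepancy of $\{y_i=0\}$ for the plt pair. At most one $\alpha_i$ vanishes.

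Suppose that $\alpha_0=0$. Then $\{y_0=0\}$ lies in the strict transform of $Z_o$, and $e_0=1$. The fiber is a graph over the other coordinates. Its measure is bounded by a constant times the integrable density $\prod_{i\geq1}|y_i|^{2\alpha_i-2}$. By dominated convergence, this chart contributes its share of $I(0)$ in the limit.

Suppose that all $\alpha_i$ are positive, and let $\delta=\min_{e_i>0}\alpha_i/e_i$. Eliminating a coordinate that attains this minimum shows that the contribution is $O(|\lambda|^{2\delta}(\log|\lambda|^{-1})^{\dim Z})$, which tends to $0$.
\end{proof}

The following lemma is the heart of the paper.

\begin{lemma}\label{le:key}
Let $Y$ be a dlt minimal model. Then $(Y_C,\Delta_C)$ is dlt. Its strata are the irreducible components of the fibers $P_o$, where $P$ runs over the strata of $(Y,\Delta)$. Distinct components of the same $P_o$ are disjoint.
\end{lemma}

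\begin{proof}
For general $\lambda$, Bertini's theorem shows that $(Y_{C_\lambda},\Delta_{C_\lambda})$ is dlt and that its strata are cut out by those of $Y$. Let $Z$ run over the strata of $Y$ of codimension $d+1$.

For sufficiently divisible $m$, the form $t^{-m\kappa}(\Omega\wedge\frac{dt}t\wedge ds)^m$ generates $\Oo_Y(m(K_Y+\Delta))$ near the fiber over $o$. Its residue on $Z$ generates $\Oo_Z(m(K_Z+B_Z))$, where $B_Z$ is the different. Let $I_Z(\lambda)$ be the associated integral, as in Lemma \ref{le:cont}. Apply Theorem \ref{thm:BJ} on a log resolution of $Y_{C_\lambda}$ that is an isomorphism over the snc locus. For general $\lambda$ this gives
\begin{equation}\label{eq:general}
c(\lambda)=\sum_Zw_ZI_Z(\lambda).
\end{equation}

Now take such a resolution of $Y_C$. By Lemma \ref{le:snc}, the exponent $\kappa$ is unchanged, and every component of every $Z_o$ gives a $d$-simplex of $\Sk(X_C)$ with the same multiplicities as $Z$. By Lemma \ref{le:mass} and Theorem \ref{thm:BJ}, the dimension of $\Sk(X_C)$ cannot exceed $d$. Hence
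\begin{equation}\label{eq:special}
c(0)=\sum_Zw_ZI_Z(0)+\rho,
\end{equation}
where $\rho$ has one positive term for each further $d$-simplex of $\Sk(X_C)$.

In particular each $I_Z(0)$ is finite. The other hypotheses of Lemma \ref{le:cont} hold by Lemma \ref{le:snc}(1), so $I_Z(\lambda)\to I_Z(0)$. Since $c$ is continuous, \eqref{eq:general} and \eqref{eq:special} force $\rho=0$. As $\Sk(X_C)$ has pure dimension, it is the union of the simplices given by the components of the $Z_o$.

Every lc center of $(Y_C,\Delta_C)$ is the center of a point of $\Sk(X_C)$. So it contains a component of some $Z_o$, at whose generic point $(Y,\Delta+Y_C)$ is snc. It follows that $(Y_C,\Delta_C)$ is dlt and that each of its strata is a component of some $P_o$. Conversely, every such component is a stratum by Lemma \ref{le:snc}(1).

Suppose that two components of $P_o$ meet. Their intersection is a union of lc centers, so it contains a component of some $Z_o$. But $P_o$ is smooth at the generic point of that component, a contradiction.
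\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Let $Y$ be a dlt minimal model, and let $P\to D_P\to D$ be the Stein factorization of a stratum. By Lemma \ref{le:snc}(1), all fibers of $P\to D$ are generically reduced. Hence $D_P\to D$ is \'etale.

Choose an affine \'etale neighborhood of the given point over which all the covers $D_P$ are trivial. Shrink it so that the preimage of $D$ is irreducible. The base change of $Y$ is dlt, and a small $\Qq$-factorialization of it is a split minimal model. This proves (1).

For a split model each $P_o$ is connected, so it is irreducible by Lemma \ref{le:key}. Part (2) now follows from Lemmas \ref{le:snc} and \ref{le:key}.
\end{proof}

To lift sections we restrict an MMP to a fiber, following the method of \cite{dFH11,HMX13}. Lemma \ref{le:key} replaces the assumptions on the singularities of the fibers made there.

\begin{proof}[Proof of Proposition \ref{prop:lift}]
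\noindent Step 1. For every minimal model $Y'$ and every component $E$ of its boundary, $E_o$ is irreducible.

After a $\Qq$-factorial dlt modification, we may assume that $Y'$ is dlt. The divisor $E$ is an lc place of the split model $Y$. So $\Cc(E)$ is purely transcendental over the function field of a stratum of $Y$. Hence $\Cc(D)$ is algebraically closed in $\Cc(E)$, and $E_o$ is connected. It is irreducible by Lemma \ref{le:key}.

\medskip
\noindent Step 2. Extraction of $A$.

Let $U\subset Y$ be the snc locus of $(Y,\Delta)$. The points of $A$ can be extracted over $U$ by successive blowups of strata. Extend this modification to a log resolution of $(Y,\Delta)$. Run an MMP over $Y$ with the reduced preimage of $D$ as boundary. By \cite[Theorem 1.8]{Bir12} we obtain a dlt minimal model $\pi:Y_1\to Y$, which over $U$ is the chosen sequence of blowups.

For a boundary component $E$ of $Y_1$, put $v_E=\ord_E/b_E\in\Sigma$. Near the generic point of each $P_o$, the blowups commute with restriction to $s=0$. Together with Step 1, this shows that $\ord_{E_o}/b_E=(v_E)_C$.

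We enlarge $A$ to the set of all $v_E$. This is the enlargement in (2). It is harmless when lifting a given section in (1), because we can assign very negative values of $a$ to the new points.

\medskip
\noindent Step 3. The MMP.

Let $M$ be a $\Qq$-divisor on $Y_1$ whose restriction to $X$ is relatively ample. For small $\epsilon>0$, the pair $(Y_1,\Delta-\epsilon f^*D)$ is klt, and its log canonical divisor is $\Qq$-linearly trivial over $T$. Since $M$ is big over $T$, we can run an $M$-MMP $Y_1\dashrightarrow Y'$ over $T$ by \cite{BCHM10}. It ends with a model on which the transform $M'$ is semi-ample. Every step is an isomorphism over $T\setminus D$, and every variety that occurs is a minimal model.

We claim that a step that does not contract a boundary component $E$ is an isomorphism at the generic point of $E_o$. For a divisorial contraction this follows from Lemma \ref{le:snc}(1), since $E_o$ lies on no other boundary component.

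Let $h$ be a flipping contraction. The variety $h(E)$ has dimension $n+1$ and dominates $D$, so its fiber $h(E_o)$ has dimension $n$. The exceptional locus of $h$ has dimension at most $n$, so its image has dimension at most $n-1$. As $E_o$ is irreducible, its generic point is not in the exceptional locus. This proves the claim.

By Step 1, the prime divisors of $Y'_C$ over $o$ are the $E'_o$, one for each boundary component $E'$ of $Y'$. By the claim, $Y'\dashrightarrow Y_1$ is an isomorphism at the generic point of each of them.

\medskip
\noindent Step 4. Proof of (1).

The map is defined by \eqref{eq:semi}. It is injective, because a section that vanishes on $X_C$ is divisible by $s$, and $v(s)=0$ on $\Sigma$.

For surjectivity take
\[
M=k\pi^*\Ll-\sum_E\lceil b_Ea(v_E)\rceil E .
\]
This divisor is integral, since the center of each $E$ on $Y$ meets $U$. We have $F(k,a)=H^0(Y_1,M)=H^0(Y',M')$.

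The sheaf $\Oo_{Y'}(M')$ is Cohen--Macaulay by \cite[Corollary 5.25]{KM98}. Hence $\mathcal Q=\Oo_{Y'}(M')/s\Oo_{Y'}(M')$ is a reflexive sheaf of rank one on the normal variety $Y'_C$. By Steps 2 and 3, any $\theta\in F_C(k,a)$ is a regular section of $\mathcal Q$ in codimension one over a neighborhood of $o$. So it is a section of $\mathcal Q$ there.

The divisor $M'-Y'_C$ is nef and big over $T$. Kawamata--Viehweg vanishing for the klt pair $(Y',\Delta-\epsilon f^*D)$ gives $R^1f_*\Oo_{Y'}(M'-Y'_C)=0$. Therefore $\theta$ lifts.

\medskip
\noindent Step 5. Proof of (2).

Take $M=\pi^*\Ll-\sum b_Ea(v_E)E$, and run the MMP of Step 3 once over all of $T$. For sufficiently divisible $k$, the divisor $kM'$ is Cartier and is generated by $F(k,ka)$. By (1), $F_C(k,ka)$ generates $kM'|_{Y'_C}$ near the special fiber. So $\psi_{a,C}$ is defined and independent of $k$.

By \eqref{eq:MA} and Steps 2 and 3,
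\[
\MA(\psi_{a,C})=\frac1{(L^n)}\sum_{E'}b_{E'}\,(M'^n\cdot E'_o)\,\delta_{v_{E'}},
\]
where $E'$ runs over the boundary components of $Y'$. Each $E'$ is flat over $D$, and its fibers are generically reduced by Lemma \ref{le:snc}(1). The intersection numbers are therefore independent of $o$ and of $C$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:family}]
Apply Theorem \ref{thm:main} to $S=R\times C$ and $B=R\times\{o\}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:finite}]
The divisor $B$ has finitely many strata, so only finitely many types occur.
\end{proof}

\section{Further discussions}\label{sec:further}

In Corollary \ref{cor:family}, it is not enough that each individual degeneration be smooth on some punctured neighborhood of $o$. This fails even when all of them are maximal.

\begin{example}\label{eg:jump}
Let $q$ be a general quadric and $Q$ a general quartic in four variables. Consider the surfaces
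\[
x_0x_1(x_2x_3+sq)+tQ=0\quad\text{in }\Pp^3 .
\]
For each small $s$ they form a degeneration of K3 surfaces in the parameter $t$. The total space, with its reduced snc central fiber, is a dlt pair with trivial log canonical class.

For $s=0$ the central fiber consists of four planes and has four triple points. For $s\neq0$ it consists of two planes and a quadric, and has two triple points. The skeleta consist of four and of two unimodular triangles, so they are not isomorphic as integral piecewise affine spaces. By Theorem \ref{thm:main}, the locus of singular fibers must have a second branch through $s=t=0$.
\end{example}

Theorem \ref{thm:main} identifies the Calabi--Yau potentials together with the affine structures on the faces of the skeleta. It therefore identifies the Hessian metrics wherever they are defined. We do not prove that the Gromov--Hausdorff limits of the Ricci-flat metrics agree. That would also require control of distances across the singular set of the Hessian metric.

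The proposal of \cite{OO21} also involves continuity in the direction of degeneration, which we have not addressed. For a stratum of $B$ of codimension $r$, Theorem \ref{thm:main} attaches a well-defined tropical limit to every vector of $r$ positive integers.

\begin{question}
After rescaling, do these tropical limits extend to a continuous family over the open cone $\Rr_{>0}^r$? Does that family describe the collapse along sequences of fibers that do not lie on an arc?
\end{question}

\begin{thebibliography}{BCHM10}

\bibitem[BCHM10]{BCHM10} C. Birkar, P. Cascini, C. Hacon and J. McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. 23 (2010).

\bibitem[BFJ15]{BFJ15} S. Boucksom, C. Favre and M. Jonsson, \emph{Solution to a non-Archimedean Monge--Amp\`ere equation}, J. Amer. Math. Soc. 28 (2015).

\bibitem[Bir12]{Bir12} C. Birkar, \emph{Existence of log canonical flips and a special LMMP}, Publ. Math. IH\'ES 115 (2012).

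\bibitem[BJ17]{BJ17} S. Boucksom and M. Jonsson, \emph{Tropical and non-Archimedean limits of degenerating families of volume forms}, J. \'Ec. polytech. Math. 4 (2017).

\bibitem[BL26]{BL26} H. Blum and Y. Liu, \emph{Valuative independence for Calabi--Yau varieties}, arXiv:2604.27890.

\bibitem[BLX22]{BLX22} H. Blum, Y. Liu and C. Xu, \emph{Openness of K-semistability for Fano varieties}, Duke Math. J. 171 (2022).

\bibitem[Del70]{Del70} P. Deligne, \emph{\'Equations diff\'erentielles \`a points singuliers r\'eguliers}, Lecture Notes in Math. 163, Springer, 1970.

\bibitem[dFH11]{dFH11} T. de Fernex and C. Hacon, \emph{Deformations of canonical pairs and Fano varieties}, J. Reine Angew. Math. 651 (2011).

\bibitem[dFKX17]{dFKX17} T. de Fernex, J. Koll\'ar and C. Xu, \emph{The dual complex of singularities}, Adv. Stud. Pure Math. 74 (2017).

\bibitem[FS86]{FS86} R. Friedman and F. Scattone, \emph{Type III degenerations of K3 surfaces}, Invent. Math. 83 (1986).

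\bibitem[HJMM24]{HJMM24} J. Hultgren, M. Jonsson, E. Mazzon and N. McCleerey, \emph{Tropical and non-Archimedean Monge--Amp\`ere equations for a class of Calabi--Yau hypersurfaces}, Adv. Math. 439 (2024).

\bibitem[HMX13]{HMX13} C. Hacon, J. McKernan and C. Xu, \emph{On the birational automorphisms of varieties of general type}, Ann. of Math. 177 (2013).

\bibitem[Kim19]{Kim19} D. Kim, \emph{Canonical bundle formula and degenerating families of volume forms}, preprint, 2019.

\bibitem[KM98]{KM98} J. Koll\'ar and S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Univ. Press, 1998.

\bibitem[KNX18]{KNX18} J. Koll\'ar, J. Nicaise and C. Xu, \emph{Semi-stable extensions over 1-dimensional bases}, Acta Math. Sin. (Engl. Ser.) 34 (2018).

\bibitem[Kol13]{Kol13} J. Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge Univ. Press, 2013.

\bibitem[KS06]{KS06} M. Kontsevich and Y. Soibelman, \emph{Affine structures and non-Archimedean analytic spaces}, in The unity of mathematics, Progr. Math. 244, Birkh\"auser, 2006.

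\bibitem[Li23]{Li23} Y. Li, \emph{Metric SYZ conjecture and non-Archimedean geometry}, Duke Math. J. 172 (2023).

\bibitem[Li26]{Li26} Y. Li, \emph{Valuative independence and metric SYZ conjecture}, arXiv:2605.00516.

\bibitem[MN15]{MN15} M. Musta\c{t}\u{a} and J. Nicaise, \emph{Weight functions on non-Archimedean analytic spaces and the Kontsevich--Soibelman skeleton}, Algebr. Geom. 2 (2015).

\bibitem[NX16]{NX16} J. Nicaise and C. Xu, \emph{The essential skeleton of a degeneration of algebraic varieties}, Amer. J. Math. 138 (2016).

\bibitem[Oda19]{Oda19} Y. Odaka, \emph{Tropical geometric compactification of moduli, II: $A_g$ case and holomorphic limits}, Int. Math. Res. Not. (2019).

\bibitem[OO21]{OO21} Y. Odaka and Y. Oshima, \emph{Collapsing K3 surfaces, tropical geometry and moduli compactifications of Satake, Morgan--Shalen type}, MSJ Memoirs 40, 2021.

\end{thebibliography}

\end{document}
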